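\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage{bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\inte}{int}

\title[Bisymmetry without strict monotonicity]{On bisymmetric operations without strict monotonicity or regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kiss and Okamura proved that reflexive, bisymmetric, strictly increasing operations on an interval are weighted quasi-arithmetic means. We extend their theorem to nondecreasing operations on a compact interval which are reflexive only at the endpoints. In every finite arity, either such an operation is monotonically semiconjugate to a weighted arithmetic mean, or one of its binary retracts has an annihilator, and the two cases exclude each other.
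From this dichotomy we determine all nondecreasing bisymmetric strict means on an arbitrary interval: they are the ranked sums of countably many weighted quasi-arithmetic means. This answers a question of Kiss and Okamura, without their symmetry assumption and for any number of variables. We also show that a strictly increasing bisymmetric operation is a weighted quasi-arithmetic mean between any two points at which it is reflexive.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a non-degenerate real interval and let $n\geq2$. An operation $F:I^n\to I$ is a weighted quasi-arithmetic mean when
\begin{equation}\label{eq:lin}
 \varphi(F(x_1,\ldots,x_n))=\sum_{i=1}^n\lambda_i\varphi(x_i)
\end{equation}
holds identically for a continuous strictly increasing $\varphi:I\to\R$ and positive weights of sum~$1$.
Kiss and Okamura~\cite{KO} recently showed that reflexivity, bisymmetry and strict increase characterize these means, so that the continuity hypothesis in Acz\'el's theorem~\cite{Aczel} is redundant. They also observed that the conclusion fails for nondecreasing operations, even for symmetric strict means, and asked what takes its place. In this paper we drop strict increase, and we keep reflexivity at two points only.

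We say that $F$ is
\begin{itemize}
\item \emph{reflexive at $x$} if $F(x,\ldots,x)=x$, and \emph{reflexive} if this holds at every point;
\item \emph{nondecreasing}, or \emph{strictly increasing}, if all its \emph{sections} are, a section being obtained by fixing all variables but one;
\item a \emph{strict mean} if it is reflexive and $\min_i x_i<F(\bm x)<\max_i x_i$ for every nonconstant $\bm x=(x_1,\ldots,x_n)$;
\item \emph{bisymmetric} if
\[ F(F(\bm r_1),\ldots,F(\bm r_n))=F(F(\bm c_1),\ldots,F(\bm c_n))\]
for every $n\times n$ array with rows $\bm r_i$ and columns $\bm c_j$.
\end{itemize}
A \emph{linearization} of $F$ is a nonconstant nondecreasing real function $\varphi$ satisfying~\eqref{eq:lin} with nonnegative weights of sum $1$. It is \emph{proper} if at least two weights are positive. The \emph{binary retract} $B_i(x,y)$ is the value of $F$ with $x$ in position $i$ and $y$ in all other positions. A point $c$ is an \emph{annihilator} of a binary operation $B$ if $B(c,x)=B(x,c)=c$ for all $x$.

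An annihilator of a retract prevents linearization. Our first theorem says that nothing else does.

\begin{thm}\label{thm:main}
Let $a<b$ and let $F:[a,b]^n\to[a,b]$ be nondecreasing, bisymmetric and reflexive at $a$ and $b$. Then exactly one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item One of the retracts $B_1,\ldots,B_n$ has an annihilator.
\item $F$ has a linearization $\varphi$.
\end{enumerate}
In case \textup{(ii)} the weights are unique. If $\varphi$ is proper, then it is continuous and unique up to a positive affine change.
\end{thm}

The hypotheses say that $F$ is a bisymmetric aggregation function in the sense of~\cite{GMMP}. For $n=2$, case (i) means that $F$ itself has an annihilator. For symmetric $F$, the weights in case (ii) are all equal to $1/n$. A monotone function takes only countably many values more than once, so a proper linearization determines $F(\bm x)$ whenever the right-hand side of~\eqref{eq:lin} avoids a fixed countable set.

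For strictly increasing operations we obtain the representation of~\cite{KO} from reflexivity at two points.

\begin{cor}\label{cor:two-point}
Let $F:I^n\to I$ be bisymmetric and strictly increasing. If $F$ is reflexive at two points $a<b$, then its restriction to $[a,b]^n$ is a weighted quasi-arithmetic mean.
\end{cor}

For strict means the dichotomy leads to a complete list of solutions. Suppose that we are given
\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=*]
\item a family $\mathcal C$ of pairwise disjoint nonempty open intervals contained in $I$, called \emph{cells};
\item a linear order on $\mathcal C$, which need not reflect the position of the cells, such that every non-degenerate compact interval $K\subset I$ meets a cell, and among the cells meeting $K$ there is a greatest one, the \emph{top cell} of $K$;
\item for each cell $C$, positive weights $\lambda_{C,1},\ldots,\lambda_{C,n}$ of sum $1$, and a continuous function $\varphi_C:I\to\R$ which is strictly increasing on $C$ and constant on each component of $I\setminus C$.
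\end{enumerate}
The \emph{ranked sum} of these data is the reflexive operation given, for nonconstant $\bm x$, by
\begin{equation}\label{eq:ranked}
 F(\bm x)=(\varphi_C|_C)^{-1}\!\left(\sum_{i=1}^n\lambda_{C,i}\varphi_C(x_i)\right),
\end{equation}
where $C$ is the top cell of $[\min_i x_i,\max_i x_i]$.

\begin{thm}\label{thm:strict}
An operation $F:I^n\to I$ is a nondecreasing bisymmetric strict mean if and only if it is a ranked sum. The cells, their weights and the top cell of each interval are determined by $F$, and each $\varphi_C$ is determined up to a positive affine change. The operation is symmetric if and only if all weights equal $1/n$.
\end{thm}

The symmetric binary case answers \cite[Question~6.4]{KO}. The weighted quasi-arithmetic means are the ranked sums with a single cell.

The proof of Theorem~\ref{thm:main} begins with reflexive binary operations and examines compositions of sections. If none of them is constant, the operation has a nontrivial strictly increasing quotient, to which the theorem of Kiss and Okamura applies. If one is constant, we shorten it until either an annihilator or an improper linearization appears. In higher arity the main difficulty is to exclude that every variable has weight zero in its own retract.

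Section~\ref{sec:history} recalls earlier work. Section~\ref{sec:binary} treats the reflexive binary case, and Section~\ref{sec:nary} completes the proof of Theorem~\ref{thm:main}. Corollary~\ref{cor:two-point} and Theorem~\ref{thm:strict} are proved in Section~\ref{sec:strict}. Section~\ref{sec:questions} shows that the remaining hypotheses are needed and describes what is left open.

\section{History of the nonstrict problem}\label{sec:history}

Acz\'el~\cite{Aczel} characterized the binary weighted quasi-arithmetic means among continuous, strictly increasing operations. Continuity was removed by Burai, Kiss and Szokol~\cite{BKS21} for symmetric binary operations, and by Kiss and Shulman~\cite{KS} for symmetric operations of any arity. Kiss and Okamura~\cite{KO} then removed symmetry; a constructive treatment of certain algebraic weights is given in~\cite{BKS26}. We use the binary theorem of~\cite{KO} as an input and do not reprove it.

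\begin{thm}[Kiss and Okamura {\cite[Theorem~1.1]{KO}}]\label{thm:KO}
If $M:I^2\to I$ is reflexive, bisymmetric and strictly increasing, then $\varphi(M(x,y))=p\varphi(x)+(1-p)\varphi(y)$ for some $p\in(0,1)$ and some continuous strictly increasing $\varphi:I\to\R$.
\end{thm}

Kiss~\cite{Kiss} showed that a strictly increasing bisymmetric operation can be discontinuous even when it is reflexive at one point. He also proved Corollary~\ref{cor:two-point} for symmetric binary operations \cite[Theorem~5.1]{Kiss}.

All these results assume strict increase. The closest work without it is that of Fodor and Marichal~\cite{FM}, who described the continuous, symmetric, reflexive, nondecreasing bisymmetric binary operations using ordinal sums. The only strict means in their list are the quasi-arithmetic ones, whereas a ranked sum with more than one cell is always discontinuous (Corollary~\ref{cor:one-cell}). The discontinuous strict mean of \cite[Example~6.2]{KO} is a ranked sum with two cells.

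Ranked sums are also related to the decomposition of barycentric algebras into open convex sets indexed by a semilattice \cite[Section~7.5]{RS}; see~\cite{SW} for monotone, semicontinuous structures of this kind on an interval. There a whole family of operations indexed by real weights is given in advance, while here the weights must be recovered from one operation and may vary between cells. Among our tools, the passage to a cancellative quotient is a standard device for medial algebras (compare~\cite{JK,RS}). The use of binary retracts follows Maksa~\cite{Maksa} and~\cite{KO}, and the counting of disjoint intervals is the idea behind the no-gap argument of~\cite{BKS21}.

\section{The binary dichotomy}\label{sec:binary}

We shall pass to quotients and to sets of reflexive points, so we allow domains other than intervals. A set $X\subset\R$ with at least two points is a \emph{complete chain} if every subset has a supremum in the ordered set $X$. We write $a$ and $b$ for its least and greatest elements. The definitions of the Introduction apply to operations on $X$. A linearization is \emph{normalized} if $\varphi(a)=0$ and $\varphi(b)=1$, which can always be arranged by a positive affine change.

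\begin{lem}\label{lem:unique}
Let $F$ be an operation on a complete chain $X$. All linearizations of $F$ have the same weights. A proper normalized linearization is unique and maps $X$ onto $[0,1]$; in particular, it is continuous if $X$ is an interval. If $F$ has a linearization, then no $B_i$ has an annihilator.
\end{lem}

\begin{proof}
Let $\varphi,\varphi'$ be normalized linearizations whose $i$th weights satisfy $p<p'$. Compose $B_i$ with itself along the complete binary tree of depth $k$. Under $\varphi$, a leaf reached by $j$ left turns has weight $p^j(1-p)^{k-j}$. Let $w(x,y)$ be the value obtained by putting $x$ at the leaves with $j>k(p+p')/2$ and $y$ at the others. For large $k$, the law of large numbers shows that the leaves carrying $x$ have total weight less than $1/2$ under $\varphi$ and greater than $1/2$ under $\varphi'$. Hence
\[ \varphi(w(b,a))<\varphi(w(a,b)),\qquad \varphi'(w(b,a))>\varphi'(w(a,b)),\]
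which is impossible for two nondecreasing functions.

Now let $\varphi$ be proper, and choose $i$ with $p=\lambda_i\in(0,1)$. Let $W$ be the set generated from $a,b$ by $B_i$. Then $\varphi(W)$ contains $0,1$ and is closed under $(s,t)\mapsto ps+(1-p)t$, so it is dense in $[0,1]$. Any other normalized linearization $\varphi'$ agrees with $\varphi$ on $W$. If $\varphi(x)\neq\varphi'(x)$, a point of $W$ whose value lies strictly between these numbers would be both smaller and larger than $x$. Thus $\varphi'=\varphi$. For $0<\tau<1$, let $x$ be the supremum in $X$ of $\{z:\varphi(z)<\tau\}$. If $\varphi(x)\ne\tau$, a point whose value lies strictly between $\varphi(x)$ and $\tau$ contradicts the choice of $x$. Hence $\varphi$ is onto.

Finally, if $c$ is an annihilator of $B_i$ and $\varphi$ satisfies~\eqref{eq:lin}, then
\[ 2\varphi(c)=\varphi(B_i(c,x))+\varphi(B_i(x,c))=\varphi(c)+\varphi(x)\]
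for all $x$, so $\varphi$ is constant.
\end{proof}

We call an operation \emph{admissible} if it is defined on a complete chain and is reflexive, nondecreasing and bisymmetric. Suppose that an equivalence relation on the chain has order-convex classes, is preserved by all sections, and does not identify $a$ with $b$. Then the induced operation on the classes is again admissible, and we call it a \emph{quotient}. Indeed, a choice of representatives embeds the ordered set of classes in $\R$. A set of classes either has a greatest element, or has as its supremum the class of the supremum of its union. Note that a linearization of a quotient lifts to a linearization of the original operation.

For the rest of this section, $(x,y)\mapsto xy$ is an admissible binary operation on $X$. Thus
\[ xx=x,\qquad (xy)(uv)=(xu)(yv).\]
The sections $L_z(x)\coloneqq zx$ and $R_z(x)\coloneqq xz$ are nondecreasing endomorphisms, and we call $z$ their \emph{parameter}. A \emph{translation} is a finite, possibly empty, composition of sections.

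\begin{lem}\label{lem:no-collapse}
If no translation is constant, then the operation has a proper linearization.
\end{lem}

\begin{proof}
Regarding $x$, $v$ or $y$ as the variable in the bisymmetry equation, we get
\[ R_{uv}\circ R_y=R_{yv}\circ R_u,\qquad L_{xy}\circ L_u=L_{xu}\circ L_y,\qquad R_{uv}\circ L_x=L_{xu}\circ R_v.\]
So for any two sections $s,t$ there are sections $s',t'$ with
\begin{equation}\label{eq:ore}
 s'\circ s=t'\circ t.
\end{equation}
If $s$ and $t$ are compositions of $k$ and $l$ sections, we fill a $k\times l$ grid with such commuting squares and obtain translations $s',t'$ satisfying~\eqref{eq:ore}.

Write $x\sim y$ if $t(x)=t(y)$ for some translation $t$. If $s(x)=s(y)$ and $t(y)=t(z)$, then the translation in~\eqref{eq:ore} takes the same value at $x,y,z$. Hence $\sim$ is an equivalence relation. Its classes are order-convex because translations are nondecreasing, and $a\not\sim b$ because none is constant. For every section $s$,
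\[ x\sim y\quad\Longleftrightarrow\quad s(x)\sim s(y).\]
The forward implication follows from~\eqref{eq:ore}, and the converse from the definition.

The quotient operation on $X/{\sim}$ is therefore admissible and strictly increasing. The product of two distinct classes lies strictly between them, so $X/{\sim}$ is densely ordered. It is complete and, being embeddable in $\R$, has a countable order-dense subset. By Cantor's characterization of the continuum it is order-isomorphic to $[0,1]$. Theorem~\ref{thm:KO} gives a proper linearization of the quotient, which lifts to $X$.
\end{proof}

\begin{prop}\label{prop:binary}
An admissible binary operation has an annihilator or a linearization.
\end{prop}

\begin{proof}
Assume that there is no linearization. In particular:
\begin{enumerate}[label=\textup{(P)},leftmargin=*]
\item every nondecreasing $g:X\to\R$ satisfying one of the identities $g(xy)=g(x)$ and $g(xy)=g(y)$ is constant.
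\end{enumerate}
Property (P) passes to the image of $X$ under any nondecreasing endomorphism. We first make two observations about a point $c\in X$. Each has a mirror image, obtained by reversing all products.

\emph{(a) If $y=cx$ for some $x$, and $cy=yc=c$, then $y=c$.} Indeed,
\[ y=(cx)(yy)=(cy)(xy)=(cc)(xy)=(cx)(cy)=yc=c.\]

\emph{(b) If \textup{(P)} holds and $cx=c$ for all $x$, then $xc=c$ for all $x$.}
Fix $y$ and put $g(z)\coloneqq(yz)c$. For all $z,w$,
\[ g(z)=(yz)(cw)=(yc)(zw).\]
Replacing both $z$ and $w$ by $zw$ gives $g(zw)=(yc)(zw)=g(z)$. By (P), $g$ is constant, so $(yz)c=g(y)=yc$. This says that $R_c(yz)=R_c(y)$ for all $y,z$. By (P) again, $R_c$ is constant, with value $R_c(c)=c$.

By Lemma~\ref{lem:no-collapse} some translation $t$ is constant; let $c$ be its value. Write $t$ as a composition of sections, necessarily nonempty. Let $s$ be obtained from it by replacing every parameter by $c$, and $r$ by replacing every parameter $z$ by $zc$. Bisymmetry gives $L_z(y)L_c(x)=L_{zc}(yx)$ and $R_z(y)R_c(x)=R_{zc}(yx)$. By induction on the length,
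\[ c\,s(x)=t(y)\,s(x)=r(yx),\qquad x,y\in X.\]
The left-hand side does not depend on $y$, so $r(yx)=r(xx)=r(x)$. By (P), $r$ is constant, and since $s(c)=c$ we get $c\,s(x)=c$ for all $x$. The mirror argument gives $s(x)\,c=c$. Every $s(x)$ has the form $cx'$ or $x'c$, so (a) shows that $s$ is constant.

Now choose a shortest constant composition of the maps $L_c$ and $R_c$. Its value is $c$. By mirror symmetry we may write it as $L_c\circ h$, where $h$ is a nonconstant composition of these maps. The set $Y=h(X)$ is closed under the operation, contains $c$, has property (P), and satisfies $cy=c$ for all $y\in Y$. By (b) applied to $Y$, also $yc=c$ for all $y\in Y$. If the composition $h$ were nonempty, (a) would give $Y=\{c\}$, a contradiction. Hence $Y=X$, and $c$ is an annihilator.
\end{proof}

\section{Higher arity and reflexivity at the endpoints}\label{sec:nary}

For a nonempty proper subset $A$ of $\{1,\ldots,n\}$, let $B_A(x,y)$ be the value of $F$ with $x$ in the positions of $A$ and $y$ elsewhere. If $F$ is bisymmetric, the array whose $i$th row has $x_i$ on $A$ and $y_i$ elsewhere gives
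\begin{equation}\label{eq:commute}
 F(B_A(x_1,y_1),\ldots,B_A(x_n,y_n))=B_A(F(\bm x),F(\bm y)).
\end{equation}
Consequently, if $F$ is admissible, then $B_A$ is admissible and every section of $F$ is an endomorphism of $B_A$. We say that $B_A$ \emph{has weight $p$} if it has a linearization with weights $(p,1-p)$. By Proposition~\ref{prop:binary} and Lemma~\ref{lem:unique}, each $B_A$ then has either an annihilator or a unique weight, but not both.

\begin{lem}\label{lem:lift}
Let $F$ be admissible. If some $B_A$ has weight $p\in(0,1)$, or some $B_i$ has weight $1$, then $F$ has a linearization.
\end{lem}

\begin{proof}
Let $\varphi$ be a normalized linearization of the retract in question. In the second case, the inequalities $B_i(x_i,a)\leq F(\bm x)\leq B_i(x_i,b)$ give $\varphi(F(\bm x))=\varphi(x_i)$.

In the first case, $\varphi$ maps onto $[0,1]$. For each section $s$ of $F$, the function $\varphi\circ s$ is constant or is a linearization of $B_A$. By Lemma~\ref{lem:unique} it is a nondecreasing affine function of $\varphi$. Therefore
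\[ \varphi(F(\bm x))=H(\varphi(x_1),\ldots,\varphi(x_n)),\]
where $H:[0,1]^n\to[0,1]$ is nondecreasing and affine in each variable, and hence a polynomial. Equation~\eqref{eq:commute} with $\bm y=(a,\ldots,a)$ yields $H(p\bm u)=pH(\bm u)$. So $H$ is homogeneous of degree one. Its coefficients are nonnegative, and their sum is $H(1,\ldots,1)=1$.
\end{proof}

Put $\mu(A)\coloneqq B_A(b,a)$, so that $\mu(A^c)=B_A(a,b)$, and note that $\mu$ is nondecreasing with respect to inclusion. We omit braces, writing $\mu(i)$, $\mu(ij)$, $\mu(i^c)$. Then
\begin{equation}\label{eq:signs}
 \begin{aligned}
 \mu(A)&<\mu(A^c)&&\text{if $B_A$ has weight $0$},\\
 \mu(A)&>\mu(A^c)&&\text{if $B_A$ has weight $1$},\\
 \mu(A)&=\mu(A^c)=c&&\text{if $B_A$ has an annihilator $c$}.
 \end{aligned}
\end{equation}
The first two lines follow by applying the linearization. For the third, use $B_A(c,a)\leq B_A(b,a)\leq B_A(b,c)$ and its mirror image.

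\begin{lem}\label{lem:pair}
Let $F$ be admissible, $n\geq3$ and $i\ne j$. If $B_{\{i,j\}}$ has an annihilator $c$, then
\[ c=\max\{\mu(i),\mu(j)\}=\min\{\mu(i^c),\mu(j^c)\}.\]
\end{lem}

\begin{proof}
Consider the array in which row $i$ has $b$ in columns $i,j$, row $j$ has $b$ in the remaining columns, and all other entries are $a$. By~\eqref{eq:signs}, evaluation by rows gives $B_{\{i,j\}}(c,a)=c$. Every column has value $\mu(i)$ or $\mu(j)$. Hence
\[ c\leq\max\{\mu(i),\mu(j)\}\leq\mu(ij)=c.\]
Reversing the order of the chain gives the other equality.
\end{proof}

\begin{lem}\label{lem:not-all-zero}
If $F$ is admissible, then $B_1,\ldots,B_n$ do not all have weight~$0$.
\end{lem}

\begin{proof}
We use induction on $n$. For $n=2$ the claim follows from $B_2(x,y)=B_1(y,x)$ and the uniqueness of weights. Let $n\geq3$ and suppose that every $B_i$ has weight $0$. Then $F$ has no linearization, since its weights would all vanish. So no quotient of $F$ has one either.

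\emph{The case $n=3$.}
Whenever $B_i$ has weight $0$, we can form a quotient by identifying two points if every linearization of $B_i$ takes the same value at them. This relation is preserved by the sections of $F$, because they are nondecreasing endomorphisms of $B_i$. In the quotient, $B_i(x,y)=y$, so $\mu(i)=a$ and $\mu(i^c)=b$. We call it the $i$th quotient, and keep the notation $F,a,b,\mu$ for it.

At most one index makes $\mu(i)$ strictly smallest, and at most one makes $\mu(i^c)$ strictly largest. We may therefore number the variables so that
\[ \mu(2)\leq\mu(1),\qquad \mu(23)\leq\max\{\mu(12),\mu(13)\}.\]
After passing to the first quotient, we have
\begin{equation}\label{eq:ternary}
 \mu(1)=\mu(2)=a,\qquad \mu(23)=\max\{\mu(12),\mu(13)\}=b.
\end{equation}
By Lemma~\ref{lem:lift}, the retract $B_3$ of this quotient has an annihilator or has weight $0$.

An annihilator $c$ of $B_3$ is also one of $B_{\{1,2\}}$. Lemma~\ref{lem:pair} then gives $c=a$ and $c=\mu(13)$, while~\eqref{eq:signs} gives $c=\mu(12)$. This contradicts~\eqref{eq:ternary}. If $B_3$ has weight $0$, pass further to the third quotient. There~\eqref{eq:ternary} still holds, and $\mu(12)=b$. The array
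\[ \begin{pmatrix} b&b&a\\ a&b&b\\ a&a&a\end{pmatrix}\]
now gives $F(b,b,a)=b$ by rows and $F(a,b,a)=a$ by columns, again a contradiction.

\emph{The case $n\geq4$.}
Identifying two variables $i,j$ produces an admissible operation of arity $n-1$, whose retracts are $B_{\{i,j\}}$ and the $B_k$ with $k\neq i,j$. By induction, $B_{\{i,j\}}$ does not have weight $0$. By Lemma~\ref{lem:lift} it has weight $1$ or an annihilator. For disjoint two-element sets $A,A'$, we deduce from~\eqref{eq:signs} that
\[ \mu(A)\geq\mu(A^c)\geq\mu(A')\geq\mu((A')^c)\geq\mu(A).\]
Equality holds throughout, so every $B_{\{i,j\}}$ has an annihilator. By Lemma~\ref{lem:pair}, any two of the non-degenerate real intervals $[\mu(i),\mu(i^c)]$ meet in exactly one point. This is impossible: three pairwise intersecting intervals have a common point, and two of them extend to the same side of it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
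By Lemma~\ref{lem:unique}, it suffices to show that (i) or (ii) holds. Let $E$ be the set of fixed points of the nondecreasing map $\delta(x)\coloneqq F(x,\ldots,x)$. It contains $a$ and $b$. By Tarski's theorem~\cite{Tarski}, the fixed points of a nondecreasing self-map of a complete lattice form a complete lattice, so $E$ is a complete chain. Bisymmetry gives $\delta(F(\bm x))=F(\delta(x_1),\ldots,\delta(x_n))$. Hence $F$ restricts to an admissible operation on $E$.

By Proposition~\ref{prop:binary} and Lemmas~\ref{lem:lift} and~\ref{lem:not-all-zero}, either some $B_i$ has an annihilator $c$ on $E$, or $F$ has a normalized linearization $\varphi$ on $E$. In the first case $B_i(c,x)$ and $B_i(x,c)$ equal $c$ for $x=a$ and $x=b$, and hence for all $x\in[a,b]$. This is (i).

Suppose that $\varphi$ is proper. Since $\varphi(E)=[0,1]$, the formula
\[ \widetilde\varphi(x)\coloneqq\sup_{e\in E,\ e\leq x}\varphi(e)=\inf_{e\in E,\ e\geq x}\varphi(e)\]
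defines a nondecreasing extension to $[a,b]$. If $e_i\leq x_i\leq e_i'$ with $e_i,e_i'\in E$, then
\[ \sum_i\lambda_i\varphi(e_i)\leq\widetilde\varphi(F(\bm x))\leq\sum_i\lambda_i\varphi(e_i').\]
Taking the supremum on the left and the infimum on the right shows that $\widetilde\varphi$ is a linearization.

It remains to consider the case $\varphi(F(\bm e))=\varphi(e_i)$ on $E^n$. Let $D_0$ consist of the $x\in[a,b]$ with $x\leq e$ for some $e\in E$ such that $\varphi(e)=0$. If $x_i\leq e$, then $F(\bm x)\leq B_i(e,b)$. Thus $x_i\in D_0$ implies $F(\bm x)\in D_0$. By~\eqref{eq:commute} and reflexivity at $a$, the map $\sigma(x)\coloneqq B_i(x,a)$ is an endomorphism of $F$. Put
\[ D\coloneqq\{x\in[a,b]:\sigma^k(x)\in D_0\text{ for some }k\geq0\}.\]
This is an initial segment containing $a$. It omits $b$, because $\sigma^k(b)\in E$ and $\varphi(\sigma^k(b))=1$. Since $\sigma$ is an endomorphism, $x_i\in D$ implies $F(\bm x)\in D$. The converse follows from $\sigma(x_i)\leq F(\bm x)$. Hence the indicator function of $[a,b]\setminus D$ is a linearization with $\lambda_i=1$.
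\end{proof}

\section{Strict means without regularity}\label{sec:strict}

\begin{lem}\label{lem:positive}
Let $F$ be as in Theorem~\ref{thm:main}, and suppose that $F$ is a strict mean on its set $E$ of reflexive points. Then $F$ has a continuous normalized linearization with all weights positive.
\end{lem}

\begin{proof}
An annihilator $c$ of $B_i$ would belong to $E$ and satisfy $B_i(c,a)=B_i(c,b)=c$, contrary to the strict mean property. So $F$ has a normalized linearization $\varphi$. Suppose that $\lambda_j=0$. Then $\varphi(B_j(x,y))=\varphi(y)$. Let $c$ be the supremum, in the complete chain $E$, of $Z\coloneqq\{e\in E:\varphi(e)=0\}$. If $\varphi(c)=0$, then $c<b$, and $B_j(b,c)$ is an element of $Z$ larger than $c$. If $\varphi(c)>0$, then $c>a$, and $B_j(a,c)\in E$ is an upper bound of $Z$ smaller than $c$. Both are impossible. Continuity follows from Lemma~\ref{lem:unique}.
\end{proof}

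In the situation of this lemma, write $xy\coloneqq B_1(x,y)$ and $p\coloneqq\lambda_1$. Let $T$ be the set of values that $\varphi$ takes more than once. It is countable, because the corresponding fibres are disjoint non-degenerate intervals. By~\eqref{eq:lin},
\begin{equation}\label{eq:generic}
 \varphi(x)=\varphi(y)\ \text{ and }\ p\varphi(x)+(1-p)\varphi(u)\notin T
 \quad\Longrightarrow\quad xu=yu.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:two-point}]
By monotonicity, $F$ maps $[a,b]^n$ into $[a,b]$. By strict increase, it is a strict mean on its reflexive points, so Lemma~\ref{lem:positive} applies. If $\varphi(x)=\varphi(y)$, we can choose $u$ as in~\eqref{eq:generic}, since $\varphi$ is onto $[0,1]$. Then $xu=yu$, and so $x=y$. Hence $\varphi$ is strictly increasing.
\end{proof}

For a strict mean, $\varphi$ can fail to be injective only at its two extreme values.

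\begin{lem}\label{lem:local}
A nondecreasing bisymmetric strict mean on $[a,b]$ has a unique normalized linearization $\varphi$. It is continuous, its weights are positive, and it takes each value in $(0,1)$ exactly once.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:unique} and~\ref{lem:positive}, only the last assertion needs proof. Let $0<\tau<1$. The pairs $(\alpha,\beta)\in[0,1]^2$ with $p\alpha+(1-p)\beta=\tau$ form a non-degenerate segment parallel to neither axis. We can therefore choose such a pair with
\[ p\tau+(1-p)\alpha\notin T,\qquad p\tau+(1-p)\beta\notin T.\]
Take $u,v$ with $\varphi(u)=\alpha$ and $\varphi(v)=\beta$, and put $d=uv$. Then $\varphi(d)=\tau$. If also $\varphi(z)=\tau$, then $zu=du$ and $zv=dv$ by~\eqref{eq:generic}. Consequently,
\[ zd=(zu)(zv)=(du)(dv)=dd=d,\]
and the strict mean property gives $z=d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
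Throughout, $K,K',L$ denote non-degenerate compact subintervals of $I$.

\emph{Sufficiency.}
Let data (R1)--(R3) be given, and let $C$ be the top cell of $K$. Then $\varphi_C(\min K)<\varphi_C(\max K)$. Call the numbers strictly between these two values \emph{inner}. Each inner value is taken by $\varphi_C$ exactly once, at a point of $C\cap\inte K$. Hence~\eqref{eq:ranked} defines a strict mean. Moreover,
\begin{equation}\label{eq:on-K}
 \varphi_C(F(\bm x))=\sum_i\lambda_{C,i}\varphi_C(x_i)\qquad\text{for all }\bm x\in K^n.
\end{equation}
Indeed, if $[\min_i x_i,\max_i x_i]$ is non-degenerate and meets $C$, then its top cell is $C$. Otherwise $\varphi_C$ is constant on it.

Given a nonconstant array $(x_{ij})$, let $K$ be the convex hull of its entries. By~\eqref{eq:on-K}, $\varphi_C$ sends both sides of the bisymmetry equation to the inner value $\sum_{i,j}\lambda_{C,i}\lambda_{C,j}\varphi_C(x_{ij})$. So the two sides agree.

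Given distinct $\bm x\leq\bm y$, let $K$ be the convex hull of all their coordinates. By~\eqref{eq:on-K}, $\varphi_C(F(\bm x))\leq\varphi_C(F(\bm y))$. If the inequality is strict, then $F(\bm x)<F(\bm y)$. Otherwise $\varphi_C(x_i)=\varphi_C(y_i)$ for all $i$. These numbers then include $\varphi_C(\min K)$ and $\varphi_C(\max K)$, so their weighted mean is inner, and $F(\bm x)=F(\bm y)$. Thus $F$ is nondecreasing.

\emph{Construction of the cells.}
Conversely, let $F$ be a nondecreasing bisymmetric strict mean. For each $K$, Lemma~\ref{lem:local} gives a normalized linearization $\varphi_K$ on $K$, with weight vector $\bm\lambda_K$. It is strictly increasing on the open interval $C_K\coloneqq\varphi_K^{-1}((0,1))$.

Write $K\sqsubseteq L$ if $K\subset L$ and $K$ meets $C_L$. In that case $\varphi_L|_K$ is nonconstant, and hence a linearization. By uniqueness it is a positive affine transform of $\varphi_K$, and
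\begin{equation}\label{eq:restrict}
 \bm\lambda_K=\bm\lambda_L,\qquad C_K=C_L\cap\inte K.
\end{equation}
In particular, $\sqsubseteq$ is transitive. We also have
\begin{equation}\label{eq:union}
 K\cap C_{K'}\neq\emptyset\quad\Longrightarrow\quad K\sqsubseteq K\cup K'.
\end{equation}
To see this, put $L=K\cup K'$. Then $C_L$ meets $K$ or $K'$. In the second case $C_L\supset C_{K'}$ by~\eqref{eq:restrict}, so $C_L$ meets $K$ as well.

Let $\mathcal C$ be the set of components of the open set $\bigcup_K C_K$. For $C\in\mathcal C$, put $\mathcal K_C\coloneqq\{K:C_K\subset C\}$. This family is directed under $\sqsubseteq$. Indeed, if $C_K$ and $C_{K'}$ overlap, then $K\cup K'$ is a common upper bound by~\eqref{eq:union}. In general, connectedness of $C$ joins $C_K$ to $C_{K'}$ by a finite chain of overlapping sets of this kind, and we repeat the step along the chain.

\emph{Construction of the order.}
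Write $C'\preceq C$ if $C'$ meets some $K\in\mathcal K_C$. This relation is reflexive. We claim that if $C'\preceq C$, then every $K'\in\mathcal K_{C'}$ is contained in a member of $\mathcal K_C$. By directedness we may enlarge $K'$ within $\mathcal K_{C'}$ until $C_{K'}$ meets $K$. Then $K\cup K'\in\mathcal K_C$ by~\eqref{eq:union}, which proves the claim.

Transitivity of $\preceq$ follows. If $C\preceq C'\preceq C$, the claim and directedness give $K\subset K'\subset L$ with $K,L\in\mathcal K_C$, $K'\in\mathcal K_{C'}$ and $K\sqsubseteq L$. Then $K'\sqsubseteq L$, so $C_{K'}\subset C_L\subset C$ and $C'=C$. Thus $\preceq$ is a partial order, and we extend it to a linear one. For every $K$, the cell containing $C_K$ is the greatest cell meeting $K$. This proves (R2).

\emph{Construction of the generators.}
Fix $C\in\mathcal C$ and $K_0\in\mathcal K_C$. By~\eqref{eq:restrict} and directedness, all members of $\mathcal K_C$ have the same weights; these will be the $\lambda_{C,i}$. For $L\sqsupseteq K_0$, rescale $\varphi_L$ affinely so that it extends $\varphi_{K_0}$. By directedness the rescaled functions agree on overlaps. They define a function $\varphi_C$ on the interval $U\coloneqq\bigcup\mathcal K_C\supset C$. Every compact subinterval of $U$ lies in one such $L$, so $\varphi_C$ is continuous and is constant on each component of $U\setminus C$. Any two points of $C$ lie in one such $C_L$, so $\varphi_C$ is strictly increasing on $C$.

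If an endpoint of $C$ belongs to $I$, then the segment $K$ joining it to a point of $C$ satisfies $C_K\subset\inte K\subset C$. So this endpoint belongs to $U$, and $\varphi_C$ extends by constants to a function as in (R3). Finally, let $\bm x$ be nonconstant, $K=[\min_i x_i,\max_i x_i]$, and let $C$ be the top cell of $K$. Then $F(\bm x)\in C_K\subset C$, and $\varphi_C|_K$ is a positive affine transform of $\varphi_K$. This gives~\eqref{eq:ranked}.

\emph{Uniqueness and symmetry.}
In any representation of $F$ as a ranked sum, \eqref{eq:on-K} and Lemma~\ref{lem:local} show that the top cell $C$ of $K$ satisfies $C_K=C\cap\inte K$. Hence the cells are the components of $\bigcup_K C_K$, and the top cells are determined. Taking $K\subset C$ determines the weights of $C$, and $\varphi_C$ up to a positive affine change. If $F$ is symmetric, uniqueness makes each weight vector invariant under permutations. The converse is clear from~\eqref{eq:ranked}.
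\end{proof}

\begin{cor}\label{cor:one-cell}
For a nondecreasing bisymmetric strict mean $F:I^n\to I$ and a fixed index $i$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $F$ is a weighted quasi-arithmetic mean;
\item $F$ has a single cell;
\item $F$ is strictly increasing in the $i$th variable;
\item $F$ is continuous in the $i$th variable.
\end{enumerate}
\end{cor}

\begin{proof}
A single cell must be $\inte I$ by (R2). So (ii) implies (i), which implies (iii) and (iv). If (ii) fails, choose a compact interval $K$ meeting two cells, and let $C$ be its top cell. Reversing the order of $I$ if necessary, we find $y\in K$ with $y>v\coloneqq\sup C$. For $x\in C\cap K$, formula~\eqref{eq:ranked} gives $B_i(v,x)=B_i(y,x)$, so (iii) fails. It also gives $B_i(x,y)<v$, whereas $B_i(v,y)>v$. Letting $x$ increase to $v$ shows that (iv) fails.
\end{proof}

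\begin{exa}
Take as cells the gaps of the middle-thirds Cantor set in $[0,1]$, ranked by length, with ties broken arbitrarily. Condition (R2) holds, and the weights and generators can be chosen independently on the gaps. Thus one nondecreasing bisymmetric strict mean can have infinitely many different local weights.
\end{exa}

\section{Further questions}\label{sec:questions}

\subsection{The remaining hypotheses}

Reflexivity at one endpoint does not suffice in Theorem~\ref{thm:main}.

\begin{exa}
The operation $F(x,y)=\max\{x,y\}/2$ on $[0,1]$ is nondecreasing, bisymmetric and reflexive only at $0$. It has no annihilator, since $F(0,1)\ne0$. It has no linearization, since $F(0,1)=F(1,0)=F(1,1)$ forces $\varphi(0)=\varphi(1)$.
\end{exa}

One might hope that monotonicity in Theorem~\ref{thm:strict} follows from the strict mean property, at least when the sections are injective. It does not. The next example is a mean of Bajraktarevi\'c type whose weight function is built by transfinite recursion.

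\begin{exa}
There is a symmetric bisymmetric strict mean on $\R$ which has injective sections but is not nondecreasing.
\end{exa}

\begin{proof}
On the open upper half-plane put $\pi(s,w)=s/w$. We construct a subset $S$, closed under rational convex combinations and not contained in a line, which $\pi$ maps bijectively onto $\R$. Well-order $\R$ in the order type of the cardinal $\mathfrak c$, start from $\{(0,1)\}$, and take unions at limit stages. Suppose that the current set $S'$ has cardinality less than $\mathfrak c$, that $\pi$ is injective on it, and that the next real $x$ is not in $\pi(S')$. With $e=(x,1)$ and $\tau>0$, adjoin the points $r\tau e+(1-r)u$, where $u\in S'$ and $r\in\Q\cap[0,1]$. The determinant of two such points is
\[ \tau\bigl(r(1-r')\det(e,u')-r'(1-r)\det(e,u)\bigr)+(1-r)(1-r')\det(u,u').\]
It vanishes identically in $\tau$ only if $r=r'=1$ or $(r,u)=(r',u')$. So $\pi$ stays injective for all but fewer than $\mathfrak c$ values of $\tau$. If the affine hull of $S'$ is a line, we exclude at most one more value to keep $\tau e$ off it. This completes the construction.

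Define $M(\pi(u),\pi(u'))\coloneqq\pi((u+u')/2)$ for $u,u'\in S$. This is a strict mean. It is isomorphic to the midpoint operation on $S$, so it is symmetric and bisymmetric and has injective sections. The closure of $S$ is convex and contains a disc. In this disc choose distinct points $u,u'$ on one ray from the origin, and points $z_1,z_2$ on opposite sides of the ray. The two numbers $\det(u+z_k,u'+z_k)=\det(u-u',z_k)$ have opposite signs. The signs of the left-hand sides persist when the four points are moved slightly into $S$. Then the sections $M(\cdot,\pi(z_1))$ and $M(\cdot,\pi(z_2))$ order $\pi(u)$ and $\pi(u')$ in opposite ways.
\end{proof}

\subsection{Means which are not strict}

Kiss and Okamura also propose to describe all reflexive nondecreasing bisymmetric operations. Theorem~\ref{thm:main} applies to each of them on every compact subinterval, but it does not list them. The following example shows that such a list would contain a list of all triangular conorms, continuous or not. To our knowledge none is available; see~\cite{KMP}.

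\begin{exa}
Let $S:[0,1]^2\to[0,1]$ be nondecreasing with neutral element $0$. On $[0,2]$ put $h(y)=\max\{y-1,0\}$ and
\[ M(x,y)\coloneqq\begin{cases} S(x,h(y)),&x\leq1,\\ x,&x>1.\end{cases}\]
Then $M$ is reflexive and nondecreasing, and $h(M(x,y))=h(x)$. Bisymmetry of $M$ therefore reduces to the identity $S(S(x,s),t)=S(S(x,t),s)$. Because $0$ is neutral, this holds exactly when $S$ is commutative and associative, that is, a triangular conorm. Here $h$ is an improper linearization.
\end{exa}

Symmetry excludes improper linearizations. Even then, the injectivity in Lemma~\ref{lem:local} depends on the strict mean property.

\begin{exa}\label{exa:blowup}
Order the set $X=([0,1]\times\{0\})\cup((\Q\cap[0,1])\times[0,1])$ lexicographically. As in Denjoy's construction, countably many points have been replaced by closed intervals, so $X$ is order-isomorphic to $[0,1]$. The operation
\[ (s,\varepsilon)(t,\eta)\coloneqq\left(\frac{s+t}2,\min\{\varepsilon,\eta\}\right)\]
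on $X$ is reflexive, symmetric, nondecreasing and bisymmetric. Its normalized linearization is the first coordinate, which is injective on no interval.
\end{exa}

\begin{question}
Can all symmetric, reflexive, nondecreasing bisymmetric operations on an interval be described explicitly, by combining ranked sums, the ordinal sums of~\cite{FM} and extensions like the one in Example~\ref{exa:blowup}?
\end{question}

\end{document}
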